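\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\le_{\rm st}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ang}{angle}
\DeclareMathOperator{\spn}{span}

\title{Stochastic Comparison and Universal Optimality\\ of Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asymptotic theory indicates that principal component analysis (PCA) gains from a larger sample and a stronger spike, and loses from a higher dimension. We prove that for Gaussian data this is an exact finite-sample law. For every sample size $n$, dimension $d$ and spectrum $\lambda_1\ge\dots\ge\lambda_d$, the angle between the leading sample and population eigenvectors is stochastically decreasing in $n$ and stochastically increasing in each ratio $\lambda_j/\lambda_1$. Every covariance matrix is therefore bracketed by two single-spike models. We also prove that, when the orientation of the covariance is uniformly distributed, this angle is stochastically smaller than that of any other estimator, even one that knows the spectrum. The two results identify the minimax tail probability exactly, at every threshold, over every class defined by upper bounds on the ratios. For $k$ components, the mean squared error is monotone in each consecutive eigenvalue ratio, and PCA stochastically minimizes all eigenvalues of the residual covariance at once. No condition on the size of an eigengap, on $d/n$ or on the effective rank is needed.
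\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62H25; secondary 60E15, 62C20.

\noindent\emph{Keywords.} PCA, spike model, stochastic order, universal domination, consistency.

\section{Introduction}\label{sec:intro}

Principal component analysis (PCA) estimates the leading eigenvectors of a covariance matrix by those of the sample covariance matrix. Its accuracy is commonly measured by the angle $\theta$ between the first sample and population eigenvectors. Knowledge of $\theta$ comes from four lines of work:
\begin{enumerate}
\item[(a)] the {\bf classical} domain, where the sample size $n$ grows and the dimension $d$ is fixed \cite{And};
\item[(b)] the {\bf random matrix} domain, where $d/n$ has a finite positive limit \cite{Paul,Nad,JL};
\item[(c)] the {\bf high dimension low sample size (HDLSS)} domain, where $d$ grows and $n$ is fixed \cite{JM,JSM};
\item[(d)] {\bf non-asymptotic} theory. This gives error bounds for PCA \cite{KL,JW,DLH} and minimax lower bounds \cite{CMW,VL,Wahl}, which match up to constants under conditions on the spectrum. An exact density of the sample eigenvectors is also available for $n\ge d$ \cite{SW}.
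\end{enumerate}

Shen, Shen and Marron \cite{SSM} connected (a)--(c) through one principle. Three quantities govern PCA:
\begin{enumerate}
\item[(1)] the \emph{sample information} $n$, which helps;
\item[(2)] the \emph{variable information} $d$, which hurts;
\item[(3)] the \emph{spike information}, meaning the relative size of the leading eigenvalues, which helps.
\end{enumerate}
Their support for this principle consists of limit theorems in spike models, and they name finite-sample results on the angle as an open challenge.

Two questions follow. Is the principle true for fixed $n$ and $d$ and an arbitrary spectrum? And does it describe only PCA, or the best that any method can do? For sample \emph{eigenvalues}, monotonicity in the population eigenvalues is classical and holds sample by sample \cite{AD}. For eigenvectors the difficulty is that raising one noise eigenvalue moves every sample eigenvalue and rotates every sample eigenvector, and the resulting change in $\theta$ is a sum of terms of both signs.

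We answer both questions for Gaussian data, at the level of the whole distribution of $\theta$. Write $\theta(n,\lambda)$ for the angle under the spectrum $\lambda$, and $\st$ for the stochastic order. Our first result is
\begin{equation}\label{eq:main}
n'\ge n\quad\text{and}\quad \frac{\lambda'_j}{\lambda'_1}\le\frac{\lambda_j}{\lambda_1}\ \text{ for all } j
\qquad\Longrightarrow\qquad \theta(n',\lambda')\st\theta(n,\lambda).
\end{equation}
Zero eigenvalues are allowed, so \eqref{eq:main} contains all of (1)--(3). Our second result is that PCA is optimal simultaneously for every increasing function of the angle. Two examples place these results in the literature.

\begin{example}[One component]\label{ex:1}
Suppose that all we know is $\lambda_1/\lambda_2\ge\ell>1$. The single-spike model is the special case $\lambda=(\ell,1,\dots,1)$.
\begin{itemize}
\item \textbf{Previous Results I -- the classical domain.} By Anderson \cite{And}, $n\theta^2$ converges in law to $\sum_{j\ge2}\lambda_1\lambda_j(\lambda_1-\lambda_j)^{-2}g_j^2$, with independent standard normal $g_j$. This limit increases with each $\lambda_j/\lambda_1$.
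\item \textbf{Previous Results II -- the random matrix domain.} In the single-spike model with $d/n\to c\in(0,1)$, Paul \cite{Paul} showed that
\[
\cos^2\theta\to\frac{((\ell-1)^2-c)_+}{(\ell-1)^2+c(\ell-1)}.
\]
\item \textbf{Previous Results III -- the HDLSS domain.} In the single-spike model with $n$ fixed and $d/\ell\to c$, Jung, Sen and Marron \cite{JSM} showed that $\cos^2\theta$ converges in law to $\chi_n^2/(\chi_n^2+c)$.
\item \textbf{Our Results.} For every $n$, $d$ and $t$, the probability $\PP(\theta>t)$ over the whole class is largest in the single-spike model, and no estimator can guarantee a smaller value. Each single-spike limit above is thus a guarantee for every noise spectrum, and is the best guarantee any method can offer.
\end{itemize}
\end{example}

\begin{example}[Several components]\label{ex:2}
Suppose that $k$ linear combinations of the variables are kept and used to predict the rest.
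\begin{itemize}
\item \textbf{Previous Results I -- known covariance.} The population principal components minimize all eigenvalues of the residual covariance matrix at once; see Rao \cite{Rao} and Okamoto and Kanazawa \cite{OK}.
\item \textbf{Previous Results II -- unknown covariance.} When the spectrum takes two values, sample PCA is a Bayes and minimax rule for a quadratic loss \cite{BDT,Wahl}. Wahl \cite{Wahl} asks about other spectra, and leaves even lower bounds for other losses to future work.
\item \textbf{Our Results.} For every spectrum, sample PCA has the simultaneous optimality of population PCA, in the sense of stochastic order. Its mean squared error obeys the principle (1)--(3) exactly.
\end{itemize}
\end{example}

Section~\ref{sec:notation} sets up notation and concepts. Section~\ref{sec:single} treats the leading component, and Section~\ref{sec:multi} treats several components. Section~\ref{sec:disc} discusses the scope of the results and what remains open. All proofs are in Section~\ref{sec:proofs}.

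\section{Notations and Concepts}\label{sec:notation}

\subsection{Notation}

Let $d\ge2$, and let $X_1,\dots,X_n$ be independent $N(0,\Sigma)$ vectors, where
\[
\Sigma=U\Lambda U^T,\qquad U=[u_1,\dots,u_d]\in {\rm O}(d),\qquad \Lambda=\diag(\lambda),\qquad \lambda_1\ge\dots\ge\lambda_d\ge0,\quad \lambda_1>0.
\]
We treat $U$ as the parameter, so that $u_j$ is defined even when eigenvalues are tied. Write
\[
\hat\Sigma=\frac1n\sum_{i=1}^nX_iX_i^T=\hat U\hat\Lambda\hat U^T,\qquad \hat U=[\hat u_1,\dots,\hat u_d],\qquad \hat\lambda_1\ge\dots\ge\hat\lambda_d .
\]
When $\hat U$ is not unique, it is drawn uniformly from the possible choices. Almost surely, $\hat\Sigma$ has $n\wedge{\rm rank}(\Sigma)$ nonzero eigenvalues, and they are distinct.

Put $S_m=\spn\{u_1,\dots,u_m\}$ and $\hat S_k=\spn\{\hat u_1,\dots,\hat u_k\}$, with orthogonal projections $P_m$ and $\hat P_k$. Define
\[
\theta_m(n,\lambda)=\ang(\hat u_1,S_m)\in[0,\pi/2],\qquad \theta(n,\lambda)=\theta_1(n,\lambda),\qquad G_{k,m}(n,\lambda)=\E\tr(\hat P_kP_m).
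\]
The law of $\theta_m$ and the value of $G_{k,m}$ do not depend on $U$. They are unchanged if $\lambda$ is rescaled or padded with zeros, so two spectra may always be given the same length.

The words \emph{increasing} and \emph{decreasing} are used in the weak sense. We write $e_b$ for the $b$th coordinate vector and $\one_m=e_1+\dots+e_m$. The \emph{compression} of a symmetric matrix $B$ to a subspace with projection $\Pi$ is the operator $\Pi B\Pi$ acting on that subspace.

\subsection{Concepts}

\begin{itemize}
\item \textbf{Stochastic order.} For random vectors, $\xi\st\eta$ means that $\E\psi(\xi)\le\E\psi(\eta)$ for every bounded Borel $\psi$ that is increasing in each coordinate. For scalars this says that $\PP(\xi>t)\le\PP(\eta>t)$ for all $t$. It suffices to check smooth $\psi$ with bounded gradient, and the order is preserved under convergence in law \cite{MS}.

\item \textbf{Estimator.} An estimator is a measurable $k$-dimensional subspace $\hat W$ computed from the data. It may be randomized and may depend on $\lambda$. It is \emph{equivariant} if applying an orthogonal map to the data applies the same map to $\hat W$.

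\item \textbf{Universal optimality.} Let ${\rm err}(W,U)$ be a vector of errors that is unchanged when one orthogonal map is applied to both $W$ and $U$. We call PCA \emph{universally optimal} for ${\rm err}$ if, when $U$ is Haar distributed,
\[
{\rm err}(\hat S_k,U)\st{\rm err}(\hat W,U)\qquad\text{for every estimator }\hat W .
\]
The term follows Hwang's notion of universal domination \cite{Hwang}.
\end{itemize}

The error of an equivariant estimator, such as PCA, has the same law for every $U$. Universal optimality therefore has two frequentist consequences. First, PCA is stochastically at least as good as every equivariant estimator, at every $U$. Second, for every loss that increases with ${\rm err}$, PCA is minimax among \emph{all} estimators, because a maximum risk over $U$ is at least the Haar average.

\section{The leading component}\label{sec:single}

\subsection{Comparison of models}

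The first theorem is the exact form of the principle (1)--(3).

\begin{theorem}\label{th:comp}
If $n'\ge n\ge1$ and $\lambda'_j/\lambda'_1\le\lambda_j/\lambda_1$ for all $j$, then
\[
\theta(n',\lambda')\st\theta(n,\lambda).
\]
\end{theorem}

Several remarks explain its content.
\begin{itemize}
\item \emph{Sample information.} One more observation lowers every tail probability of the angle.
\item \emph{Variable information.} One more noise direction, however weak, raises every tail probability. This is the case in which $\lambda_d$ moves from zero to a positive value.
\item \emph{Spike information.} Raising $\lambda_1$, or lowering any single $\lambda_j$ with $j\ge2$, lowers every tail probability.
\item Let $\sigma(b,\ell)=(\ell,1,\dots,1)$ be the single-spike spectrum of length $b$. For every spectrum and every $b\ge2$ with $\lambda_b>0$,
\begin{equation}\label{eq:bracket}
\theta\bigl(n,\sigma(b,\lambda_1/\lambda_b)\bigr)\ \st\ \theta(n,\lambda)\ \st\ \theta\bigl(n,\sigma(d,\lambda_1/\lambda_2)\bigr).
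\end{equation}
Hence any upper or lower bound proved for the single-spike model, asymptotic or not, transfers to general spectra with no loss in its constants.
\item Along any sequence of models, consistency ($\theta\to0$ in probability) passes from $(n,\lambda)$ to $(n',\lambda')$. Strong inconsistency ($\theta\to\pi/2$) passes in the other direction. No shape or limit of the spectrum has to be assumed.
\end{itemize}

\subsection{Comparison of estimators}

We now fix the model and vary the method.

\begin{theorem}\label{th:opt}
Let $k=1$, $n\ge1$ and $\lambda_d>0$. Then PCA is universally optimal for the vector of errors
\[
\bigl(\ang(v,S_1),\ \ang(v,S_2),\ \dots,\ \ang(v,S_{d-1})\bigr),
\]
where $v$ spans the estimated line. The stochastic ordering even holds conditionally on the data.
\end{theorem}

The two theorems combine into an exact solution of the minimax problem for tail probabilities.

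\begin{corollary}\label{cor:minimax}
Let $1=\rho_1>\rho_2\ge\dots\ge\rho_d>0$. Let $\mathcal C$ be the class of positive definite $\Sigma$ with $\lambda_j\le\rho_j\lambda_1$ for all $j$. For every $n$ and $t$,
\[
\inf_{\hat v}\ \sup_{\Sigma\in\mathcal C}\ \PP_\Sigma\{\ang(\hat v,u_1)>t\}=\PP\{\theta(n,\rho)>t\},
\]
and $\hat u_1$ attains the infimum.
\end{corollary}

\begin{proof}
Theorem~\ref{th:comp} bounds the tail probability of $\hat u_1$ on $\mathcal C$ by the right side. Theorem~\ref{th:opt}, applied to the spectrum $\rho$, gives the matching lower bound for every $\hat v$.
\end{proof}

\begin{itemize}
\item The choice $\rho_2=\dots=\rho_d=1/\ell$ gives Example~\ref{ex:1}. The single-spike model is exactly least favorable among all models with the same relative gap.
\item The right side involves one fully specified distribution, which can be simulated. Its $(1-\alpha)$-quantile is the smallest fixed half-angle of a cone that covers $u_1$ with probability at least $1-\alpha$ throughout $\mathcal C$, for any choice of axis estimator.
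\item If some method is consistent for $u_1$ uniformly in $U$, then so is PCA, at the same rate or faster. If PCA is strongly inconsistent, then so is every method when $U$ is Haar distributed. For Gaussian data, the regions found for $\hat u_1$ in \cite{SSM} thus belong to the estimation problem itself.
\end{itemize}

\section{Several components}\label{sec:multi}

\subsection{Comparison of models}

Part (a) below concerns subspace consistency of the first sample eigenvector, and reduces to Theorem~\ref{th:comp} when $m=1$. Part (b) concerns the first $k$ sample eigenvectors together. We use the convention $0/0=0$.

\begin{theorem}\label{th:compk}
Let $n'\ge n\ge1$ and $1\le m<d$.
\begin{enumerate}
\item[(a)] Suppose that $\lambda_m,\lambda'_m>0$ and
\[
\frac{\lambda'_{j+1}}{\lambda'_j}\le\frac{\lambda_{j+1}}{\lambda_j}\quad(j<m),\qquad\qquad
\frac{\lambda'_b}{\lambda'_m}\le\frac{\lambda_b}{\lambda_m}\quad(b>m).
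\]
Then $\theta_m(n',\lambda')\st\theta_m(n,\lambda)$.
\item[(b)] Suppose that $k\le n$, $k<d$, $\lambda'_k>0$, and $\lambda'_{j+1}/\lambda'_j\le\lambda_{j+1}/\lambda_j$ for all $j<d$. Then $G_{k,m}(n',\lambda')\ge G_{k,m}(n,\lambda)$.
\end{enumerate}
\end{theorem}

\begin{itemize}
\item We have $\E\|\hat P_k-P_k\|_F^2=2(k-G_{k,k})$. So widening \emph{any} consecutive gap on the logarithmic scale reduces the mean squared error of \emph{every} leading subspace. Appending a new smallest eigenvalue increases it.
\item Among all spectra with $\lambda_k/\lambda_{k+1}\ge\ell$, the mean squared error of $\hat P_k$ is largest when $\lambda_1=\dots=\lambda_k=\ell$ and $\lambda_{k+1}=\dots=\lambda_d=1$.
\item For fixed $k$, the vectors $\hat u_1,\dots,\hat u_k$ are all consistent if and only if $G_{j,j}\to j$ for every $j\le k$. Under the conditions of (b), this property passes from $(n,\lambda)$ to $(n',\lambda')$.
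\end{itemize}

\subsection{Comparison of estimators}

Let $V$ be an orthonormal basis matrix of a $k$-dimensional subspace $W$. The error left after predicting a new observation $X$ from $V^TX$ has covariance
\[
R(W)=\Sigma-\Sigma V(V^T\Sigma V)^{-1}V^T\Sigma .
\]
Let $r(W)=(r_1\ge\dots\ge r_{d-k})$ list its nonzero eigenvalues.

\begin{theorem}\label{th:optk}
Let $k\le n$, $k<d$ and $\lambda_d>0$.
\begin{enumerate}
\item[(a)] PCA is universally optimal for $r(W)$.
\item[(b)] If $\lambda_1=\dots=\lambda_k>\lambda_{k+1}=\dots=\lambda_d$, then PCA is universally optimal for the vector of principal angles between $W$ and $S_k$.
\end{enumerate}
Both orderings hold conditionally on the data.
\end{theorem}

\begin{itemize}
\item Part (a) covers at once the trace of $R(W)$, every unitarily invariant norm of it, the product of its nonzero eigenvalues, and all tail probabilities of these quantities. Part (b) covers the operator norm $\|\hat P_k-P_k\|$.
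\item Part (b) is false for general spectra, so Theorem~\ref{th:opt} has no literal extension to $k\ge2$. To see this, take $k=2$ and $\lambda=(L,2,1,1/L)$.

By \cite{And}, the variables $\sqrt n\langle\hat u_i,u_j\rangle$, $i<j$, converge in law to independent variables $\xi_{ij}\sim N(0,\lambda_i\lambda_j/(\lambda_i-\lambda_j)^2)$. Consider $\sqrt n$ times the \emph{smallest} principal angle to $S_2$. For PCA its limit is the least singular value of $(\xi_{ij})_{i\le2<j}$. For the competitor $\spn\{\hat u_1,\hat u_3\}$ its limit is $|\xi_{14}|$.

After multiplication by $L$, these limits converge as $L\to\infty$ to $|g_1-g_2g_3/(2g_4)|$ and $|g_1|$, with independent standard normal $g_i$. The second is strictly more likely to be at most $1$. Hence the competitor has a smaller tail probability when $L$, and then $n$, are large.
\end{itemize}

\section{Discussion}\label{sec:disc}

The framework of \cite{SSM} allows non-Gaussian scores, whereas our theorems assume normality. Some such assumption is necessary for an exact result. Take $d=2$, $\lambda_1>\lambda_2>0$ and independent $\pm1$ scores. Then $\theta=0$ exactly when the two score vectors are orthogonal. This has probability $1/2$ for $n=2$ and probability $0$ for $n=3$, so Theorem~\ref{th:comp} fails.

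An unknown mean causes no difficulty. The comparison theorems hold for centered PCA with $n-1$ in place of $n$. For optimality, give the mean the prior $N(0,cI-\Sigma/n)$ with $c>\lambda_1/n$. The sample mean is then $N(0,cI)$ and independent of $U$ and of the centered data, so the posterior of $U$ is that of a zero-mean sample of size $n-1$.

Two questions for $k\ge2$ remain open here. Theorem~\ref{th:compk}(b) compares expectations, and we do not know whether $\tr(\hat P_kP_k)$ is stochastically monotone. We also do not know whether PCA is universally optimal for the \emph{largest} principal angle under an arbitrary spectrum.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:lemmas} proves four lemmas. The optimality theorems are proved in Section~\ref{sec:pfopt} and the comparison theorems in Section~\ref{sec:pfcomp}.

\subsection{Overview}\label{sec:overview}

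For $O\in{\rm O}(d)$ and $a,y\in\mathbb R^d$, write
\[
A(a)=O\diag(a)O^T,\qquad B=A(y).
\]
For a symmetric matrix $H$, let $\pi(H,y)$ be the law on ${\rm O}(d)$ whose Haar density is proportional to $\exp\{\tr(HB)\}$. It is continuous in $(H,y)$ in total variation. Both the posterior of $U$ and the conditional law of $\hat U$ have this form (Lemma~\ref{lem:law}).

The main device is to condition on the spectrum of a compression of $B$. Reflections in the eigenvectors of the compression preserve that spectrum, and averaging over them gives a definite sign to the terms we need. For the comparison theorems this removes all cross terms from a derivative (Lemmas~\ref{lem:coord} and~\ref{lem:cov}). For the optimality theorems it shows that the continuous-time power method improves any estimate in stochastic order (Lemma~\ref{lem:flow}).

The interlacing coordinates in Lemma~\ref{lem:coord} are classical; see, for example, \cite{Ner}. The flow in Lemma~\ref{lem:flow} is of the kind studied by Brockett \cite{Bro}, and the reflection step is a form of two-point symmetrization \cite{BT}. An ordering like the case $a=y$ of Lemma~\ref{lem:cov}(b) underlies the work of Sheena and Takemura \cite{ST} on order-preserving covariance estimators.

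\subsection{Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:law}
Let $\lambda_d>0$ and $y_b=-1/\lambda_b$, so that $y$ is decreasing.
\begin{enumerate}
\item[(a)] If $U$ is Haar distributed, its law given the data is $\pi(n\hat\Sigma/2,y)$. With $O=U$ we have $B=-\Sigma^{-1}$ and $A(\one_m)=P_m$.
\item[(b)] If $U=I$, the law of $O=\hat U^T$ given $\hat\Lambda$ is $\pi(n\hat\Lambda/2,y)$. Here $A(a)_{ij}=\hat u_i^T\diag(a)\hat u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The likelihood is proportional to $\exp\{-\frac n2\tr(\hat\Sigma\Sigma^{-1})\}$, with a constant that does not depend on $U$. This gives (a).

Under $N(0,I)$ data, $\hat U$ is Haar distributed and independent of $\hat\Lambda$, also when $n<d$. The likelihood ratio of $N(0,\Lambda)$ to $N(0,I)$ is a function of $\hat\Lambda$ times $\exp\{-\frac n2\tr(\hat\Lambda\hat U^T\Lambda^{-1}\hat U)\}$. This gives (b).
\end{proof}

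Next let $y$ be strictly decreasing, and fix a unit vector $v$. Put $p_b=(v^TOe_b)^2$. These numbers are almost surely all positive, which we assume from now on. Let $\tau_1\ge\dots\ge\tau_{d-1}$ be the eigenvalues of the compression of $B$ to $v^\perp$, and define
\begin{equation}\label{eq:hdef}
h_q(a)=\sum_{b=1}^d\frac{a_bp_b}{y_b-\tau_q},\qquad
\gamma_q=\Bigl(\sum_{b=1}^d\frac{p_b}{(y_b-\tau_q)^2}\Bigr)^{-1/2},\qquad
f_q=\gamma_q(B-\tau_q)^{-1}v .
\end{equation}

\begin{lemma}\label{lem:coord}\
\begin{enumerate}
\item[(a)] We have $y_q>\tau_q>y_{q+1}$, and $p_b$, $h_q(a)$ and $\gamma_q$ are functions of $\tau$.
\item[(b)] The $f_q$ form an orthonormal eigenbasis of the compression, and $f_q^TA(a)v=\gamma_qh_q(a)$.
\item[(c)] If $a$ is decreasing, then $h_q(a)\ge0$, and $v^TA(a)v$ is a decreasing function of each $\tau_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule,
\begin{equation}\label{eq:secular}
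v^T(z-B)^{-1}v=\sum_b\frac{p_b}{z-y_b}=\frac{\prod_q(z-\tau_q)}{\prod_b(z-y_b)} .
\end{equation}
The middle expression has one zero in each interval $(y_{q+1},y_q)$, which proves the interlacing. Taking residues gives
\begin{equation}\label{eq:pb}
p_b=\frac{\prod_q(y_b-\tau_q)}{\prod_{c\ne b}(y_b-y_c)},
\end{equation}
and (a) follows. Setting $z=\tau_q$ in \eqref{eq:secular} gives
\begin{equation}\label{eq:zero}
\sum_b\frac{p_b}{y_b-\tau_q}=0 .
\end{equation}
Thus $f_q$ is a unit vector orthogonal to $v$, and $(B-\tau_q)f_q=\gamma_qv$. It is therefore an eigenvector of the compression for the simple eigenvalue $\tau_q$. Diagonalizing $B$ and $A(a)$ together gives $f_q^TA(a)v=\gamma_qh_q(a)$, which proves (b).

By \eqref{eq:zero},
\[
h_q(a)=\sum_b p_b\,\frac{a_b-a_q}{y_b-\tau_q}.
\]
For $b\le q$ the numerator is nonnegative and the denominator is positive. For $b>q$ both signs are reversed. Hence $h_q(a)\ge0$.

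Finally, \eqref{eq:pb} defines positive numbers satisfying \eqref{eq:zero} on the whole box $\prod_q(y_{q+1},y_q)$. On that box, $v^TA(a)v=\sum_ba_bp_b$ has derivative $-h_q(a)\le0$ in $\tau_q$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $H=\diag(x)$ and $O\sim\pi(H,y)$.
\begin{enumerate}
\item[(a)] Let $y$ be strictly decreasing, and take $v=e_i$ in \eqref{eq:hdef}. Let $F$ be the orthogonal matrix with entries $F_{jq}=e_j^Tf_q$, $j\ne i$. Given $\tau$, the law of $F$ is $\pi(H^{(i)},\tau)$, where $H^{(i)}$ is $H$ without its $i$th row and column. For $j\ne i$ and all $a,a'$,
\begin{equation}\label{eq:cov}
\E\bigl[A(a)_{ij}A(a')_{ij}\mid\tau\bigr]=\sum_{q=1}^{d-1}\gamma_q^2\,h_q(a)\,h_q(a')\,\E[F_{jq}^2\mid\tau].
\end{equation}
In particular, this is nonnegative if $a$ and $a'$ are both decreasing.
\item[(b)] If $x$, $y$ and $a$ are decreasing, then $\E A(a)$ is a diagonal matrix with decreasing diagonal.
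\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ be orthogonal with $Qe_i=e_i$. Replacing $O$ by $QO$ leaves $\tau$ unchanged and replaces each $f_q$ by $Qf_q$. So under Haar measure, $F$ is Haar distributed and independent of $\tau$. Since $H$ is diagonal,
\[
\tr(HB)=x_i\Bigl(\sum_by_b-\sum_q\tau_q\Bigr)+\tr\bigl(H^{(i)}F\diag(\tau)F^T\bigr).
\]
This identifies the conditional law of $F$. That law is invariant under changing the sign of any column, so $\E[F_{jq}F_{jq'}\mid\tau]=0$ for $q\ne q'$. By Lemma~\ref{lem:coord}(b), $A(a)_{ij}=\sum_q\gamma_qh_q(a)F_{jq}$, and \eqref{eq:cov} follows. The last claim follows from Lemma~\ref{lem:coord}(c).

(b) The law $\pi(H,y)$ is invariant under changing the sign of any row of $O$, so $\E A(a)$ is diagonal. For the ordering we may assume, by continuity, that $y$ is strictly decreasing.

Fix $i<j$ and replace $O$ by $e^{sJ}O$, where $J=e_je_i^T-e_ie_j^T$. At $s=0$, the derivative of $A(a)_{ij}$ is $A(a)_{ii}-A(a)_{jj}$, and the derivative of $\tr(HB)$ is $-2(x_i-x_j)B_{ij}$. The Haar integral of $A(a)_{ij}e^{\tr(HB)}$ does not depend on $s$. Therefore
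\[
\E[A(a)_{ii}-A(a)_{jj}]=2(x_i-x_j)\,\E[A(a)_{ij}A(y)_{ij}],
\]
which is nonnegative by (a).
\end{proof}

For a $k$-dimensional subspace $W$, let $\mu(W)$ be the ordered vector of eigenvalues of the compression of $B$ to $W^\perp$.

\begin{lemma}\label{lem:flow}
Let $y$ be decreasing, and let $O\sim\pi(H,y)$. Suppose that the $k$th largest eigenvalue of $H$ is strictly greater than the $(k+1)$th, and let $W_*$ be the span of the first $k$ eigenvectors of $H$. Then
\[
\mu(W_*)\st\mu(W)\qquad\text{for every $k$-dimensional }W .
\]
If $k=1$, and the unit vectors $v_*$ and $v$ span $W_*$ and $W$, then also
\begin{equation}\label{eq:k1}
\bigl(v^TA(\one_m)v\bigr)_{m<d}\ \st\ \bigl(v_*^TA(\one_m)v_*\bigr)_{m<d}.
\end{equation}
\end{lemma}

\begin{proof}
All the laws involved are weakly continuous in $y$ and $W$. We may therefore assume that $y$ is strictly decreasing and that $W^\perp\cap W_*=\{0\}$.

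\emph{The flow.} The subspace $e^{-tH}W^\perp$ converges to $W_*^\perp$ as $t\to\infty$. Let $\Pi=\Pi(t)$ be the projection onto it. It has an orthonormal basis matrix $N=N(t)$ that solves $N'=-(I-\Pi)HN$. Let $\mu=\mu(t)$ be the ordered eigenvalues of $N^TBN$. For a smooth increasing $\psi$ with bounded gradient, put $\Phi(t)=\E\psi(\mu(t))$. It suffices to show that $\Phi'(t)\le0$.

Fix $t$. The eigenvalues $\mu_p$ are almost surely simple. Indeed, their discriminant is a polynomial in $O$, and it is nonzero when the columns of $N$ are among those of $O$, which occurs in both components of ${\rm O}(d)$. Let $z_p$, in the range of $\Pi$, be a unit eigenvector of the compression for $\mu_p$. Put
\[
c_p=(I-\Pi)Bz_p=Bz_p-\mu_pz_p,\qquad s_p=z_p^THc_p .
\]
First-order perturbation of a simple eigenvalue gives $\mu_p'=-2s_p$. The eigenvalues are Lipschitz in $t$, uniformly in $O$, so dominated convergence gives
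\begin{equation}\label{eq:Phi}
\Phi'(t)=-2\sum_p\E\bigl[\partial_p\psi(\mu)\,s_p\bigr].
\end{equation}

\emph{The reflection.} Let $K_p=I-2z_pz_p^T$ and $T_pB=K_pBK_p$. Expanding the product gives
\[
B-T_pB=2(z_pc_p^T+c_pz_p^T).
\]
So $T_p$ leaves the compression unchanged, and with it $\mu$ and $z_p$. It changes $c_p$ to $-c_p$, and hence $s_p$ to $-s_p$. Moreover,
\[
\tr(HB)-\tr(H\,T_pB)=4s_p .
\]

The map $T_p$ preserves the law of $B$ under Haar measure. To check this, let $Q$ be independent of $O$ and uniform on the group of orthogonal maps that fix the range of $I-\Pi$ pointwise. Then $QBQ^T$ has the law of $B$, and
\[
T_p(QBQ^T)=(QK_p)B(QK_p)^T .
\]
Given $O$, the reflection $K_p$ is a fixed element of that group, so $QK_p$ has the law of $Q$.

We may now average the integrand in \eqref{eq:Phi} with its image under $T_p$. Up to a positive normalizing constant,
\[
\E\bigl[\partial_p\psi(\mu)s_p\bigr]=\frac12\int\partial_p\psi(\mu)\,s_p\bigl(1-e^{-4s_p}\bigr)e^{\tr(HB)}\,dO\ \ge\ 0 .
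\]
Thus $\Phi'\le0$, and letting $t\to\infty$ gives $\mu(W_*)\st\mu(W)$.

When $k=1$, the vector $\mu(W)$ is the vector $\tau$ of Lemma~\ref{lem:coord}. By \eqref{eq:pb} and part (c) of that lemma, $v^TA(\one_m)v$ is a decreasing function of $\tau$, and this function is the same for every $v$. This proves \eqref{eq:k1}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:opt} and \ref{th:optk}}\label{sec:pfopt}

Let $U$ be Haar distributed. Condition on the data and on any randomization used by the competitor, so that $\hat W$ is a fixed subspace. By Lemma~\ref{lem:law}(a), Lemma~\ref{lem:flow} applies with $H=n\hat\Sigma/2$, $B=-\Sigma^{-1}$ and $W_*=\hat S_k$. The gap condition on $H$ holds almost surely, because $k\le n$.

Since $v^TA(\one_m)v=\cos^2\ang(v,S_m)$, the ordering \eqref{eq:k1} is Theorem~\ref{th:opt}.

For Theorem~\ref{th:optk}, let $N$ be an orthonormal basis matrix of $W^\perp$. The block inversion formula gives
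\[
R(W)=N(N^T\Sigma^{-1}N)^{-1}N^T .
\]
Hence $r_p(W)=-1/\mu_p(W)$. The map $\mu\mapsto-1/\mu$ is increasing on $(-\infty,0)$, so (a) follows from $\mu(\hat S_k)\st\mu(\hat W)$.

In case (b),
\[
N^TBN=y_{k+1}I+(y_k-y_{k+1})N^TP_kN .
\]
The largest $k\wedge(d-k)$ eigenvalues of $N^TP_kN$ are the squared sines of the principal angles between $W$ and $S_k$, and any remaining principal angles are zero. The angles are thus increasing functions of $\mu(W)$, which proves (b). Integrating over the data gives the unconditional statements. \qed

\subsection{Proofs of Theorems \ref{th:comp} and \ref{th:compk}}\label{sec:pfcomp}

Theorem~\ref{th:comp} is the case $m=1$ of Theorem~\ref{th:compk}(a), so only the latter theorem needs proof.

\subsubsection{Reduction to distinct positive eigenvalues}

In case (a), scale the spectra so that $\lambda_m=\lambda'_m=1$. Replace $\lambda_b$ by $\lambda_b(1+\varepsilon)^{-2b}$ for $b\le m$, and by $(\lambda_b+\varepsilon)(1+\varepsilon)^{-2b}$ for $b>m$. Do the same for $\lambda'$.

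In case (b), scale so that $\lambda_1=\lambda_1'=1$. In both spectra, replace each consecutive ratio $\rho$ by $(\rho+\varepsilon)/(1+2\varepsilon)$.

In either case the new spectra are positive and strictly decreasing, and they still satisfy the hypotheses. Realize all samples from one standard Gaussian matrix. As $\varepsilon\to0$, the relevant sample eigenprojections converge almost surely, because the nonzero sample eigenvalues of the limit are simple. So we may assume that $\lambda$ and $\lambda'$ are positive and strictly decreasing.

\subsubsection{Changing the sample size}

Fix the spectrum and take $n'$ observations. PCA computed from the first $n$ of them is an equivariant competitor. Theorem~\ref{th:opt} gives $\theta_m(n',\lambda)\st\theta_m(n,\lambda)$.

For (b), let $U$ be Haar distributed. Given all $n'$ observations, $\hat U^TU$ has law $\pi(n'\hat\Lambda/2,y)$. By Lemma~\ref{lem:cov}(b), the posterior mean of $P_m$ is diagonal in the basis $\hat u_1,\dots,\hat u_d$, with decreasing diagonal. Its trace against a rank-$k$ projection is therefore largest at $\hat P_k$. Comparing with the same competitor gives $G_{k,m}(n',\lambda)\ge G_{k,m}(n,\lambda)$.

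It remains to change the spectrum with $n$ fixed.

\subsubsection{Differentiating along a path of spectra}

Take $U=I$. Put $\delta_b=\log(\lambda'_b/\lambda_b)$ and $D=\diag(\delta)$. For $0\le t\le1$, let
\[
\Lambda_t=\Lambda e^{tD},\qquad \hat\Sigma_t=n^{-1}\Lambda_t^{1/2}ZZ^T\Lambda_t^{1/2},
\]
where $Z$ is a $d\times n$ standard Gaussian matrix. The diagonal of $\Lambda_t$ is strictly decreasing for every $t$.

Almost surely, the nonzero eigenvalues of $\hat\Sigma_t$ are simple for all $t$ at once. Indeed, the full-rank $d\times n$ matrices with a repeated singular value form a finite union of manifolds of dimension at most $dn-2$. The image of this set under $(t,M)\mapsto\Lambda_t^{-1/2}M$ has dimension at most $dn-1$, so it is Lebesgue null.

We have $\hat\Sigma_t'=(D\hat\Sigma_t+\hat\Sigma_tD)/2$. For $i\le n\wedge d$, perturbation theory then gives
\[
\hat u_i'=\frac12\sum_{j\ne i}w_{ij}\,(\hat u_j^TD\hat u_i)\,\hat u_j,\qquad
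w_{ij}=\frac{\hat\lambda_i+\hat\lambda_j}{\hat\lambda_i-\hat\lambda_j}.
\]
In the notation of Lemma~\ref{lem:law}(b), this yields
\begin{equation}\label{eq:deriv}
\frac{d}{dt}A(\one_m)_{ii}=\sum_{j\ne i}w_{ij}\,A(\one_m)_{ij}\,A(\delta)_{ij}.
\end{equation}

The entries of $A(\one_m)$ and $A(\delta)$ are bounded, and $\sup_t\E|w_{ij}|<\infty$. To verify the second claim, note that the density of $\Lambda_t^{1/2}Z$ is at most a constant times that of $cZ$, with $c^2=\lambda_1\vee\lambda'_1$. For $cZ$, the joint density of the nonzero sample eigenvalues contains the factor $\prod_{i<j}(\hat\lambda_i-\hat\lambda_j)$ \cite{Muir}, which cancels the denominator of $w_{ij}$. If $\hat\lambda_j=0$, then $w_{ij}=1$.

By Fubini's theorem, it is therefore enough to show that the relevant derivative has nonnegative expectation at each fixed $t$. We condition on $\hat\Lambda$. Then the $w_{ij}$ are constants, and Lemma~\ref{lem:cov} applies with $H=n\hat\Lambda/2$ and $y_b=-1/(\Lambda_t)_{bb}$.

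\subsubsection{Case (b) of Theorem \ref{th:compk}}

The hypothesis says that $\delta$ is decreasing. Sum \eqref{eq:deriv} over $i\le k$. The terms with $j\le k$ cancel, because $w_{ji}=-w_{ij}$. Hence
\[
\frac{d}{dt}\tr(\hat P_kP_m)=\sum_{i\le k<j}w_{ij}\,A(\one_m)_{ij}\,A(\delta)_{ij}.
\]
Each remaining $w_{ij}$ is positive. Each product $A(\one_m)_{ij}A(\delta)_{ij}$ has nonnegative conditional expectation by Lemma~\ref{lem:cov}(a). This proves (b).

\subsubsection{Case (a) of Theorem \ref{th:compk}}

The spectra are scaled so that $\delta_m=0$. The hypothesis then says that $\delta_1\ge\dots\ge\delta_m=0$ and that $\delta_b\le0$ for $b>m$. Thus
\begin{equation}\label{eq:split}
\delta=\delta^+-\sum_{b>m}|\delta_b|\,e_b,\qquad \delta^+=(\delta_1,\dots,\delta_m,0,\dots,0),
\end{equation}
and $\delta^+$ is decreasing.

Recall that $\cos^2\theta_m=A(\one_m)_{11}$. Let $\psi$ be smooth and increasing on $[0,1]$. We must show that $\frac{d}{dt}\psi(A(\one_m)_{11})$ has nonnegative expectation.

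Condition further on the vector $\tau$ associated with $v=e_1$. By Lemma~\ref{lem:coord}(a), this fixes $A(\one_m)_{11}$, and hence the nonnegative factor $\psi'(A(\one_m)_{11})$. By \eqref{eq:deriv} and \eqref{eq:cov}, it remains to prove that $\mathcal L(\delta)\ge0$, where $\mathcal L$ is the linear form
\[
\mathcal L(a)=\sum_{q=1}^{d-1}\omega_q\,\gamma_q^2\,h_q(\one_m)\,h_q(a),\qquad
\omega_q=\sum_{j\ge2}w_{1j}\,\E[F_{jq}^2\mid\hat\Lambda,\tau].
\]
The weights $\omega_q$ are nonnegative, so Lemma~\ref{lem:coord}(c) gives $\mathcal L(\delta^+)\ge0$. In view of \eqref{eq:split}, the proof will be complete once we show that
\begin{equation}\label{eq:goal}
\mathcal L(e_b)\le0\qquad\text{for every }b>m .
\end{equation}
This takes three steps.

\emph{The weights are ordered.} The vector $w=(w_{12},\dots,w_{1d})$ is decreasing, because $w_{1j}$ is an increasing function of $\hat\lambda_j$. By Lemma~\ref{lem:cov}(a), the conditional law of $F$ is $\pi(H^{(1)},\tau)$. Equivalently, $F^T$ has law $\pi(\diag(\tau),x^{(1)})$, where $x^{(1)}=\frac n2(\hat\lambda_2,\dots,\hat\lambda_d)$. Now $\omega_q$ is the $q$th diagonal entry of the conditional mean of $F^T\diag(w)F$. The vectors $\tau$, $x^{(1)}$ and $w$ are all decreasing, so Lemma~\ref{lem:cov}(b), in dimension $d-1$, gives
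\[
\omega_1\ge\omega_2\ge\dots\ge\omega_{d-1}\ge0 .
\]

\emph{The terms change sign once.} Put
\[
\kappa_q=\gamma_q^2\,h_q(\one_m)\,h_q(e_b)=\gamma_q^2\,h_q(\one_m)\,\frac{p_b}{y_b-\tau_q},
\]
so that $\mathcal L(e_b)=\sum_q\omega_q\kappa_q$. We know that $h_q(\one_m)\ge0$. By interlacing, $\kappa_q\le0$ for $q<b$ and $\kappa_q\ge0$ for $q\ge b$.

\emph{The unweighted sum is nonpositive.} Since $b>m$, we have $A(\one_m)A(e_b)=0$. The vectors $e_1,f_1,\dots,f_{d-1}$ form an orthonormal basis. Expanding $e_1^TA(\one_m)A(e_b)e_1$ in this basis and using Lemma~\ref{lem:coord}(b), we get
\[
0=A(\one_m)_{11}\,p_b+\sum_q\kappa_q .
\]
Hence $\sum_q\kappa_q\le0$.

The first two steps give $\omega_q\kappa_q\le\omega_{b-1}\kappa_q$ for every $q$. The third then gives
\[
\mathcal L(e_b)\le\omega_{b-1}\sum_q\kappa_q\le0 .
\]
This is \eqref{eq:goal}. So $\E\psi(\cos^2\theta_m)$ is increasing along the path from $\lambda$ to $\lambda'$, which proves (a). \qed

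\end{document}
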